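\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rY}{\mathrm{Y}}

\begin{document}

\title{A Fermionic Family of Lightest Dyons in the Dual Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual standard model needs the lightest dyon on each of five SU(5) monopoles to be a fermion. Using the criterion of least electric mass, we determine exactly when this happens, over the whole charge lattice and for all values of the theta angle and the three gauge couplings. It never happens at equal couplings, so the spectrum previously proposed does not survive a complete minimisation. It does happen in precisely two open regions, which we give in closed form. In one of them, near $\theta=\pi/3$, all five dyons are also colour charged, and the positron needs no non-topological magnetic charge. When the electric charges are carried by scalar quanta, their Coulomb repulsion selects spin one-half at first order.
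\end{abstract}

\maketitle

\section{Introduction}

The five stable monopoles of SU(5) unification carry the charges of one standard model generation~\cite{GH,V96}. This is the basis of the dual standard model of Liu and Vachaspati~\cite{LV}, where quarks and leptons are solitons of a purely bosonic theory.

The bare monopoles are bosons. Binding electric charge to them can make fermions, but it also makes many more bosons. The model therefore has to explain why the spin one-half states are the lightest, a question listed as open in ref.~\cite{V97}. A theta term might do this, since the bound charge can cancel part of the charge induced by theta~\cite{LV,V97}.

Vachaspati and Steer found that this fails on the positron monopole, within a restricted class of dyons~\cite{VS}. Lepora obtained a positive answer for $\theta\in(\frac45\pi,\frac{10}{11}\pi)$~\cite{L}. His five dyons are also colour charged, as needed for Chan and Tsou's account of three generations~\cite{CT}. However, he compared only a finite list of electric charges, and he had to replace the positron monopole by one with extra magnetic colour.

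In this paper we keep Lepora's criterion of least electric mass and solve the minimisation completely. We admit every electric charge, use only the five original monopoles, and allow the three gauge couplings to differ. We find that \emph{the five lightest dyons are all fermions in exactly two windows of parameters, and are all colour charged fermions in exactly one of them.} We also prove that neither equal couplings nor vanishing electric isospin, both assumed in ref.~\cite{L}, can be retained.

Sec.~(\ref{setup}) sets up the problem and reviews the earlier work. Sec.~(\ref{main}) carries out the minimisation, finds the spins, and discusses the limits of the result. We conclude in sec.~(\ref{conc}).

We note that the dyonic charge lattices of the standard model group have been classified in refs.~\cite{Tong,Alonso}, and that dyons in theories with elementary fermions are studied in ref.~\cite{HR}. Our question, which lattice point is lightest in the bosonic theory, is a different one.

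\section{Dyons and the Dual Standard Model}
\label{setup}

\subsection{Charges and Statistics}

An adjoint scalar $\Phi$ condenses along $Y=\mathrm{diag}(2,2,2,-3,-3)$, breaking SU(5) to $[\SU(3)\times\SU(2)\times\mathrm{U}(1)]/\mathbb{Z}_6$. The five monopoles have the magnetic generators $M_n$ of table~\ref{tmon}. These satisfy the Brandt--Neri--Coleman stability condition, that two entries in the same colour or isospin block differ by at most one~\cite{BN}.

\begin{table}[h]
\caption{The five monopoles. The last column is derived in sec.~(\ref{reduce}).}
\label{tmon}
\begin{tabular}{|c|c|c|l|}
\hline
$n$ & diag $M_n$ & multiplet & fermionic values of $k$\\
\hline
1 & $(0,0,1,-1,0)$ & $(u,d)$ & $1,2,3,4,6,11 \bmod 12$\\
2 & $(0,1,1,-1,-1)$ & $\bar d$ & $1,2,3 \bmod 6$\\
3 & $(1,1,1,-2,-1)$ & $(\bar\nu,\bar e)$ & $1,2 \bmod 4$\\
4 & $(1,1,2,-2,-2)$ & $u$ & $1 \bmod 3$\\
6 & $(2,2,2,-3,-3)$ & $\bar e$ & $1 \bmod 2$\\
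\hline
\end{tabular}
\end{table}

Electric charge is supplied by a scalar $H$ in the $\mathbf 5$. The component $H_i$ has the diagonal generator $Q_i$, with $\frac45$ in place $i$ and $-\frac15$ elsewhere. The possible electric charges form the weight lattice
\begin{equation}
\label{lattice}
Q=\sum_{i=1}^5N_iQ_i,\qquad N_i\in\mathbb Z,
\end{equation}
which also contains the charges of all gauge excitations. The $N_i$ are fixed by $Q$ up to a common shift.

We use two standard results.

\noindent (i) In a theta vacuum the electric field of the dyon $(Q,M)$ is sourced by $Q-tM$, where $t=\theta/2\pi$~\cite{Witten}.

\noindent (ii) In a bosonic theory this dyon has half-integer spin and Fermi statistics exactly when $\tr QM$ is odd~\cite{spin,LS}. This rule does not depend on $\theta$~\cite{Wilczek}. Orbital motion and gauge boson spins change the angular momentum only by integers.

\subsection{Earlier Attempts at a Fermionic Family}

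Each monopole in table~\ref{tmon} admits fermionic dyons~\cite{V97}. Two attempts have been made to show that these are the lightest.

\noindent (i) Vachaspati and Steer~\cite{VS} considered dyons that a common duality rotation makes purely electric, and ordered them by a BPS-like mass $\sqrt{q^2+m^2}$. The lightest such dyon with $n=6$ has integer spin.

\noindent (ii) Lepora~\cite{L} dropped this condition, since the particles of Chan and Tsou's dualised standard model are dyons anyway. He kept only charges with no isospin, and compared the electric masses of single $H$ quanta and three gauge excitations. For $n=6$ he used the monopole $\bar e^*$ with generator $\mathrm{diag}(1,1,4,-3,-3)$, which violates the stability condition above.

Both calculations use one coupling for colour, isospin and hypercharge.

\subsection{The Electric Mass at Unequal Couplings}

Split each generator into colour, isospin and hypercharge parts,
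\begin{equation}
Q=Q^\rC+Q^\rI+\frac{k}{30}Y,\qquad M_n=M^\rC+M^\rI+\frac n6Y,
\end{equation}
where
\begin{equation}
\label{k}
k=\tr QY=2(N_1+N_2+N_3)-3(N_4+N_5).
\end{equation}
Let the couplings be $g_\rC,g_\rI,g_\rY$, normalised so that they are equal in the minimal theory. The energy in the electric field outside a core of radius $R_c$ is
\begin{equation}
\frac{1}{8\pi R_c}\sum_{a=\rC,\rI,\rY}g_a^2\,\tr(Q^a-tM^a)^2=\frac{g_\rY^2}{240\pi R_c}\,\varepsilon_n(Q).
\end{equation}
Here
\begin{equation}
\label{eps}
\varepsilon_n(Q)=(k-ns)^2+2x\,\tr(Q^\rI-tM^\rI)^2+\tfrac32y\,\tr(Q^\rC-tM^\rC)^2,
\end{equation}
with
\begin{equation}
s=5t,\qquad x=15\,g_\rI^2/g_\rY^2,\qquad y=20\,g_\rC^2/g_\rY^2 .
\end{equation}
The electric mass of ref.~\cite{L} is the case $(x,y)=(15,20)$.

By a \emph{lightest dyon} we mean a minimiser of $\varepsilon_n$ over the lattice (\ref{lattice}). Any mass formula that increases with $\varepsilon_n$ at fixed $M_n$ gives the same ordering, including the one of ref.~\cite{VS}. We say there is a \emph{fermionic family} if every lightest dyon on each of the five monopoles is a fermion.

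Unequal couplings are compatible with SU(5) symmetry and a single theta angle. They arise from kinetic terms of a familiar kind~\cite{Hill},
\begin{equation}
\label{kin}
-\tfrac14\left[c_0\,\tr F^2+c_1\,\tr(\hat\Phi F^2)+c_2\,(\tr\hat\Phi F)^2\right],
\end{equation}
where $\hat\Phi\propto\Phi$ equals $Y$ in the vacuum. These give $g_\rC^{-2}=c_0+2c_1$, $g_\rI^{-2}=c_0-3c_1$ and $g_\rY^{-2}=c_0-c_1+30c_2$, so every $x,y>0$ can occur.

Finally, the maps $(t,Q)\to(-t,-Q)$ and $(t,Q)\to(t+1,Q+M_n)$ preserve $\varepsilon_n$. They also preserve the statistics, since $\tr M_n^2$ is even. At $t=0$ the lightest state is the bare monopole. From now on we therefore take $0<t\le\frac12$.

\section{The Lightest Dyons in a Theta Vacuum}
\label{main}

\subsection{Reduction to One Integer}
\label{reduce}

We first minimise at fixed $k$. Every integer $k$ occurs, because $-Q_1-Q_4$ has $k=1$. By (\ref{k}), $Q^\rC$ is an SU(3) weight of triality $-k \bmod 3$, and $Q^\rI$ has half-integer isospin exactly when $k$ is odd. Adding a colour or isospin root leaves $k$ fixed, so $Q^\rC$ and $Q^\rI$ range independently over these classes. The generators $M^\rC$ and $M^\rI$ are shortest weights in the classes $n\bmod3$ and $n\bmod2$.

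In the norm $2\,\tr(\cdot)^2$, we may regard $Q^\rI$ as an integer with the parity of $k$, and $M^\rI$ as $0$ or $1$ for $n$ even or odd. For even $k$ the minimum is at $Q^\rI=0$. For odd $k$ it is at $\pm1$ when $n$ is even, and at $+1$ when $n$ is odd.

In the norm $\frac32\tr(\cdot)^2$, the weights of the $\mathbf3$ and $\bar{\mathbf3}$ have length one, and all other non-zero weights have length at least $\sqrt3$. The latter lie at distance at least $\sqrt3-\frac12>1$ from $tM^\rC$. Among the short weights and zero, the least squared distance in each class is as follows. If $M^\rC=0$ it is $0$ or $1$. Otherwise it is $t^2$ at $Q^\rC=0$, it is $(1-t)^2$ at $Q^\rC=M^\rC$, and it is $1-t+t^2$ at the two weights making an angle of $60^\circ$ with $M^\rC$. None of these exceeds one, so they are the true minima.

Thus, up to a term independent of $k$, the minimum of $\varepsilon_n$ at fixed $k$ is
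\begin{equation}
\label{F}
F_n(k)=(k-ns)^2+x\,a_n(k)+y\,b_n(k),
\end{equation}
where
\begin{equation}
a_n(k)=\begin{cases}0&k\text{ even},\\1&k\text{ odd},\ n\text{ even},\\1-2t&k,n\text{ odd},\end{cases}
\qquad
b_n(k)=\begin{cases}0&3\mid k,\\1&3\nmid k,\ 3\mid n,\\1-t&nk\equiv1\bmod3,\\1-2t&nk\equiv2\bmod3.\end{cases}
\end{equation}
Writing $\{\cdot\}$ for the fractional part, each of these minimisers has $\tr Q^\rC M^\rC=\{nk/3\}$ and $\tr Q^\rI M^\rI=\{nk/2\}$. Hence
\begin{equation}
\tr QM_n=\left\{\frac{nk}3\right\}+\left\{\frac{nk}2\right\}+\frac{nk}6 .
\end{equation}
This is odd exactly when $nk\equiv1,2,3,4,6,11\bmod12$, which gives the last column of table~\ref{tmon}.

It remains to minimise $F_n$ over the integers. Let $k_n$ denote any minimiser, and say that $l$ \emph{beats} $k$ if $F_n(l)<F_n(k)$. Three facts will be used repeatedly.

\noindent (a) Always $|k_n-ns|\le3$, because $a_n$ and $b_n$ have period six.

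\noindent (b) If $2x+y<2$ then $|k_n-ns|<\frac32$. Indeed $a_n,b_n\in[0,1]$, so the integer nearest to $ns$ has $F_n\le\frac14+x+y<\frac94$.

\noindent (c) If $l$ is nearer to $ns$ than $k$ is, and has no larger $a_n$ or $b_n$, then $l$ beats $k$.

\subsection{Two Obstructions}
\label{obstruct}

First take equal couplings, $(x,y)=(15,20)$. For $k=0,1,2,3,4$ the differences $F_2(k)-F_2(0)$ are
\begin{equation}
0,\quad 36-60t,\quad 24-60t,\quad 24-60t,\quad 36-120t .
\end{equation}
Each of the middle three exceeds the mean of the outer two, so it is never least. By (a) the only other fermionic candidates are $k=7,8$, and $k=6$ beats both. Therefore \emph{at equal couplings the lightest $\bar d$ dyon is a boson for every $\theta$.}

The state missing from ref.~\cite{L} is $Q_2+Q_3$. It has no isospin, it is a boson, and it satisfies
\begin{equation}
\tr(Q_2+Q_3-tM_2)^2-\tr(Q_3-tM_2)^2=\tfrac25-2t .
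\end{equation}
It is thus lighter than the fermion $Q_3$ throughout the range of $\theta$ proposed there.

Next allow any couplings, but admit only charges with $Q^\rI=0$. This restricts (\ref{F}) to even $k$, where (a) and (c) still hold. On $M_6=Y$ we have $\tr QM_6=k$, so every such dyon is a boson.

Changing the positron monopole does not help. Suppose that the lightest states with $n=1,2,3,4$ were all fermions. For $n=1$ a non-zero even $k$ must beat $0$, so $s>1$. For $n=2$ the candidates are $2$ and $8$, and $6$ beats $8$. Hence $F_2(4)-F_2(2)=12-8s-yt>0$, and $s<\frac32$. Then (a) forces $k_4=4$, so that
\begin{equation}
\label{contra}
F_4(6)-F_4(4)=20-16s-y(1-t)>0 .
\end{equation}
For $n=3$ the candidates are $2$ and $6$, and $4$ beats $2$. Hence $F_3(4)-F_3(6)=12s-20+y>0$. This gives
\begin{equation}
y(1-t)>(20-12s)(1-s/5)>20-16s,
\end{equation}
contradicting (\ref{contra}). Therefore \emph{with electric isospin excluded there is no fermionic family at any couplings or theta angle.}

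\subsection{Where a Fermionic Family Can Occur}
\label{nec}

We return to the whole lattice and suppose that there is a fermionic family. Then each $k_n$ is fermionic and beats every bosonic value.

Since $k_1$ beats $0$ we have $0<k_1<2s$, and so $s>\frac12$. If $s\ge\frac94$, then $6$ is at least as near to $2s$ as any fermionic value for $n=2$, and it has $a_2=b_2=0$. No fermion could beat it, so $s<\frac94$.

By (a) this leaves $k_4\in\{1,4,7,10\}$. The first and last are excluded, since
\begin{equation}
F_4(2)-F_4(1)=3-8s-x-yt<0,\qquad F_4(8)-F_4(10)=16s-36-yt<0 .
\end{equation}
Two cases remain.

\medskip
\noindent (i) $k_4=4$. We have $F_4(2)-F_4(4)=16s-12-yt>0$, and (\ref{contra}) holds. Together these give $\frac34<s<\frac54$.

For $n=6$, comparison with $k=6$ gives $|k_6-6s|<|6-6s|<\frac32$. So $k_6$ is $5$ or $7$. Each must beat its two neighbours, which requires
\begin{align}
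k_6=5:&\qquad 9+x<12s<11-x-y,\\
k_6=7:&\qquad 13+x+y<12s<15-x .
\end{align}
In either case $2x+y<2$.

For $n=3$ the candidates allowed by (a) are $1,2,5,6$. The value $3$ beats $1$ and $5$ by (c). It also beats $6$, since $F_3(3)<\frac9{16}+1$ whilst $F_3(6)>\frac{81}{16}$. Hence $k_3=2$, and $F_3(4)-F_3(2)=12-12s>0$.

So $s<1$, which forces $k_6=5$ and $k_1=1$. The following five quantities must then be positive:
\begin{align}
\Delta_1&=F_1(0)-F_1(1)=2s-1-x(1-2t)-y(1-t),\nonumber\\
\Delta_2&=F_3(3)-F_3(2)=5-6s+x(1-2t)-y,\nonumber\\
\Delta_3&=F_4(3)-F_4(4)=8s-7+x-y(1-t),\\
\Delta_4&=F_6(4)-F_6(5)=12s-9-x,\nonumber\\
\Delta_5&=F_6(6)-F_6(5)=11-12s-x-y.\nonumber
\end{align}
Solving for $t$ gives the \emph{first window},
\begin{equation}
\label{W1}
\max\left\{\frac{1+x+y}{10+2x+y},\ \frac{7-x+y}{40+y},\ \frac{9+x}{60}\right\}
<\frac{\theta}{2\pi}<
\min\left\{\frac{5+x-y}{30+2x},\ \frac{11-x-y}{60}\right\}.
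\end{equation}

\medskip
\noindent (ii) $k_4=7$. Now
\begin{equation}
\label{II4}
F_4(6)-F_4(7)=8s-13-x-y(1-t)>0,\qquad F_4(8)-F_4(7)=15-8s-x-yt>0 .
\end{equation}
These give $\frac{13}8<s<\frac{15}8$, and their sum gives $2x+y<2$. By (b), $k_2\in\{2,3\}$ and $k_6\in\{9,11\}$.

For $n=2$ the value $4$ beats $2$ by (c), so $k_2=3$. For $n=6$ the first inequality of (\ref{II4}) gives
\begin{equation}
F_6(10)-F_6(9)=19-12s-x+y<\tfrac12\left[-1-5x+y(3t-1)\right]<0,
\end{equation}
where the last step uses $t<\frac38$ and $y<2$. So $k_6=11$. Consequently
\begin{align}
F_2(4)-F_2(3)&=7-4s-x+y(1-2t)>0,\nonumber\\
F_6(10)-F_6(11)&=12s-21-x>0,\label{II26}\\
F_6(12)-F_6(11)&=23-12s-x-y>0.\nonumber
\end{align}
Solving (\ref{II4}) and (\ref{II26}) for $t$ gives the \emph{second window},
\begin{equation}
\label{W2}
\max\left\{\frac{13+x+y}{40+y},\ \frac{21+x}{60}\right\}
<\frac{\theta}{2\pi}<
\min\left\{\frac{15-x}{40+y},\ \frac{7-x+y}{20+2y},\ \frac{23-x-y}{60}\right\}.
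\end{equation}

\subsection{The Fermionic Family}
\label{suf}

We now show that each window is also sufficient. In both, the two $n=6$ inequalities imply $2x+y<2$, so only the candidates allowed by (b) need checking.

In the first window $\frac34<s<\frac{11}{12}$, and the five monopoles behave as follows.

\noindent $n=1$: The candidates are $0,1,2$. Here $0$ beats $2$ by (c), and $\Delta_1>0$. So $k_1=1$.

\noindent $n=2$: The candidates are $1,2,3$. We find $k_2=2$, because
\begin{align}
2[F_2(1)-F_2(2)]&=\Delta_3+1+x+y(1-3t)>0,\\
3[F_2(3)-F_2(2)]&=\Delta_5+2(2-y)+4x+3yt>0 .
\end{align}

\noindent $n=3$: The candidates are $1,2,3,4$. By (c), $3$ beats $1$ and $2$ beats $4$. Since $\Delta_2>0$, we have $k_3=2$.

\noindent $n=4$: The candidates are $2,3,4,5$. By (c), $3$ beats $5$. We find $k_4=4$, because $\Delta_3>0$ and
\begin{equation}
F_4(2)-F_4(4)=2\Delta_3+2(1-x)+y(2-3t)>0 .
\end{equation}

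\noindent $n=6$: The candidates are $4,5,6$. Since $\Delta_4,\Delta_5>0$, we have $k_6=5$.

\medskip
In the second window $\frac74<s<\frac{15}8$. For $n=1$ the candidates $1,2,3$ are all fermionic. For $n=2$ they are $3,4,5$, where $3$ beats $5$ by (c) and beats $4$ by (\ref{II26}). For $n=3$ they are $4,5,6,7$; by (c), $6$ beats $4$ and $5$ beats $7$, and both survivors are fermionic. For $n=4$ they are $6,7,8$, and (\ref{II4}) selects $7$. For $n=6$ they are $10,11,12$, and (\ref{II26}) selects $11$. So this window also gives a fermionic family. Its $\bar d$ dyon has $k=3$, and hence $Q^\rC=0$.

Neither window is empty. At $\theta=\pi/3$ the conditions (\ref{W1}) reduce to
\begin{equation}
4x+5y<4,\qquad 6x-5y>2,
\end{equation}
which for $y>0$ is the open triangle with vertices $(\frac13,0)$, $(1,0)$ and $(\frac35,\frac8{25})$. The second window contains $(x,y,t)=(0.05,0.5,0.352)$.

We have now proved the main result.

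\medskip
\emph{For $0<\theta\le\pi$ and any positive couplings, the lightest dyons on the five monopoles are all fermions if and only if (\ref{W1}) or (\ref{W2}) holds. They are all colour charged fermions if and only if (\ref{W1}) holds. In that case they are the states of table~\ref{tfam}, up to colour and isospin permutations that fix $M_n$. Both windows require}
\begin{equation}
\label{hier}
g_\rY^2>15\,g_\rI^2+10\,g_\rC^2 .
\end{equation}

\begin{table}[h]
\caption{The lightest dyons in the first window. The fifth column gives the colour and isospin representations in which $Q$ is a weight. The last two columns are explained in sec.~(\ref{ang}).}
\label{tfam}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$ & multiplet & $k$ & $Q$ & representation & $\tr QM$ & quanta & orbitals $j$\\
\hline
1 & $(u,d)$ & 1 & $-Q_1-Q_4$ & $(\bar{\mathbf3},\mathbf2)$ & 1 & $\bar H_1\bar H_4$ & $0,\ 1/2$\\
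2 & $\bar d$ & 2 & $Q_3$ & $(\mathbf3,\mathbf1)$ & 1 & $H_3$ & $1/2$\\
3 & $(\bar\nu,\bar e)$ & 2 & $Q_3$ & $(\mathbf3,\mathbf1)$ & 1 & $H_3$ & $1/2$\\
4 & $u$ & 4 & $Q_2+Q_3$ & $(\bar{\mathbf3},\mathbf1)$ & 3 & $H_2H_3$ & $1/2,\ 1$\\
6 & $\bar e$ & 5 & $Q_3-Q_4$ & $(\mathbf3,\mathbf2)$ & 5 & $H_3\bar H_4$ & $1,\ 3/2$\\
\hline
\end{tabular}
\end{table}

Inequality (\ref{hier}) is just $2x+y<2$. Note that only finitely many lattice points lie below any value of $\varepsilon_n$, so there is a gap above each minimum. A sufficiently small rest energy for the $H$ quanta therefore leaves table~\ref{tfam} unchanged.

\subsection{Angular Momenta}
\label{ang}

The charges in table~\ref{tfam} guarantee half-integer spin. The value of the spin depends on how the charge is carried. As in refs.~\cite{V97,VS} we take it to be carried by bound $H$ quanta, and we use the fewest possible. This content is unique and is shown in the table. We treat the quanta non-relativistically, in a central potential around a spinless core, and work to first order in their mutual Coulomb interaction.

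A quantum with generator $Q'$ sees an Abelian monopole of strength $q=\frac12\tr Q'M$. Its partial waves have $j=|q|,|q|+1,\dots$, with centrifugal term $[j(j+1)-q^2]/r^2$~\cite{WY}. The lowest orbital thus has $j=|q|$, which gives the last column. For $n=1,2,3$ the total is $J=\frac12$ at once. For $n=4$ it may be $\frac12$ or $\frac32$, and for $n=6$ it may be $\frac12$, $\frac32$ or $\frac52$.

The interaction splits these levels, much as for charges on Haldane's sphere~\cite{Haldane}. By (\ref{eps}) the direct Coulomb interaction is a positive multiple of
\begin{equation}
\frac{\kappa}{|\mathbf r_1-\mathbf r_2|},\qquad
\kappa=k'k''+2x\,\tr Q'^{\,\rI}Q''^{\,\rI}+\tfrac32y\,\tr Q'^{\,\rC}Q''^{\,\rC},
\end{equation}
where primes label the two quanta. For $n=4$ we have $\kappa=4-y/2$, and for $n=6$ we have $\kappa=6$. Both are positive, since $y<2$. The multipole expansion gives the level shifts
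\begin{equation}
E_J=\kappa\sum_lR_l\,\langle P_l(\hat{\mathbf r}_1\cdot\hat{\mathbf r}_2)\rangle_J,\qquad
R_l=\left\langle r_<^l/r_>^{l+1}\right\rangle ,
\end{equation}
with $R_1\ge R_2>0$ for any radial wavefunctions.

The highest weight state of a lowest orbital has density proportional to $(1\pm\cos\vartheta)^{2j}$. The sign is set by that of $q$, and is the same for both quanta since both have $q>0$. This density gives
\begin{equation}
\langle P_1\rangle=\pm\frac{j}{j+1},\qquad \langle P_2\rangle=\frac{j(2j-1)}{(j+1)(2j+3)} .
\end{equation}
Let $\lambda=\mathbf j_1\cdot\mathbf j_2=\frac12[J(J+1)-j_1(j_1+1)-j_2(j_2+1)]$. The Wigner--Eckart theorem then yields, for the pair,
\begin{equation}
\langle P_1\rangle_J=\frac{\lambda}{(j_1+1)(j_2+1)},\qquad
\langle P_2\rangle_J=\frac{6\lambda^2+3\lambda-2j_1(j_1+1)j_2(j_2+1)}{(j_1+1)(2j_1+3)(j_2+1)(2j_2+3)} .
\end{equation}
Multipoles with $l>2\min(j_1,j_2)$ vanish.

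For $n=6$ the levels $J=\frac12,\frac32,\frac52$ have $\langle P_1\rangle=-\frac12,-\frac15,\frac3{10}$ and $\langle P_2\rangle=\frac1{10},-\frac2{25},\frac1{50}$. Hence
\begin{equation}
E_{3/2}-E_{1/2}=\kappa\left(\tfrac3{10}R_1-\tfrac9{50}R_2\right)>0,\qquad
E_{5/2}-E_{1/2}=\kappa\left(\tfrac45R_1-\tfrac2{25}R_2\right)>0 .
\end{equation}
For $n=4$ the levels $J=\frac12,\frac32$ have $\langle P_1\rangle=-\frac13,\frac16$, so $E_{3/2}-E_{1/2}=\frac12\kappa R_1>0$.

For $n=4$ there is also a colour exchange term, which interchanges $H_2$ and $H_3$. Its transition density has monopole strength $\frac12$ and contains the partial waves $\ell=\frac12,\frac32$. In each of these the Coulomb kernel $G_\ell$ is the inverse of $-\partial_r^2+[\ell(\ell+1)-\frac14]/r^2$, so $G_{1/2}\ge G_{3/2}\ge0$ as operators. Divide the kernel into two parts.

\noindent (i) The part $G_{3/2}$, acting in both waves, is a repulsive contact interaction in the angles. At coincident angles the pair wavefunction is a monopole harmonic of strength $\frac32$, so it vanishes for $J=\frac12$. This part can raise only $J=\frac32$.

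\noindent (ii) The remainder acts in $\ell=\frac12$ alone, with some strength $w\ge0$. It shifts $J=\frac32$ by $w\,|\langle1,1;\frac12,-\frac12|\frac12,\frac12\rangle|^2=\frac23w$. Its trace over the six pair states is $2w$, so it shifts $J=\frac12$ by $-\frac13w$.

Exchange therefore reinforces the direct term. In this approximation \emph{all five dyons of table~\ref{tfam} have $J=\frac12$}, whatever the radial form of the binding potential.

\subsection{The Observed Couplings}

The hierarchy (\ref{hier}) is large, but the dual standard model needs such a hierarchy in any case. The magnetic force between two monopoles is proportional to $\sum_ag_a^{-2}\,\tr M^aM'^a$. The force between the corresponding particles, whose hypercharges are $n/6$ and $n'/6$, is proportional to
\begin{equation}
\label{force}
\tfrac12\alpha_s\,\tr M^\rC M'^\rC+\tfrac12\alpha_2\,\tr M^\rI M'^\rI+\tfrac1{36}\alpha'\,nn' .
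\end{equation}
Since $\tr M^\rY M'^\rY=\frac56nn'$, the two forces are proportional exactly when
\begin{equation}
x=\frac{\alpha'}{\alpha_2}=\tan^2\theta_W,\qquad y=\frac{4\alpha'}{3\alpha_s}.
\end{equation}
This matching of forces differs from the rescaling of couplings used in ref.~\cite{L}. Under it, equal couplings would mean $\sin^2\theta_W=\frac{15}{16}$.

At a few GeV, the scale suggested for the model in ref.~\cite{L}, one has $\alpha_s\approx0.2$ to $0.3$. Extrapolating the electroweak couplings there gives $\alpha'\approx0.01$ and $\tan^2\theta_W\approx0.3$. These values lie in the box $0.27\le x\le0.32$, $0<y\le0.07$, where (\ref{W1}) reduces to
\begin{equation}
\frac{7-x+y}{40+y}<\frac\theta{2\pi}<\frac{5+x-y}{30+2x}.
\end{equation}
This interval is non-empty when $56x+2x^2>10+65y+xy+y^2$. Throughout the box the left side exceeds $15.2$ and the right side is below $14.6$, so the window is open. At $(x,y)=(0.30,0.06)$, for example, it contains $\theta=0.34\pi$. The scale matters: at the $Z$ mass $y\approx0.115$, and the window has just closed.

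The long range magnetic forces also continue to single out the five monopoles. Split $n$ into two positive parts with shortest colour and isospin weights, and align them to minimise (\ref{force}). In units of $\alpha'/36$ the results are
\begin{equation}
\begin{array}{c|ccccccc}
\text{split}&1+1&1+2&1+3&2+2&1+5&2+4&3+3\\ \hline
\text{force}&\ 1-\frac9x-\frac8y\ &\ 2-\frac{16}y\ &\ 3-\frac9x\ &\ 4-\frac8y\ &\ 5-\frac9x-\frac{16}y\ &\ 8-\frac{16}y\ &\ 9-\frac9x
\end{array}
\end{equation}
All are attractive when $x<1$ and $y<2$, as holds in both windows. In contrast the splits $5=2+3$, and $n=6+(n-6)$ for $n>6$, feel only hypercharge repulsion.

\subsection{Scope and Interpretation}

The classification above is exact for the mass criterion (\ref{eps}). Several issues lie outside it.

\noindent (i) As in ref.~\cite{L}, the criterion is classical. We have not quantised the solitons at strong coupling, nor addressed the strong CP problem raised by a large theta angle.

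\noindent (ii) The five monopoles and the binding of $H$ quanta to them are inputs. The force test above is only a consistency check. The terms in (\ref{kin}) are not small corrections, and we have not constructed the solitons in their presence.

\noindent (iii) The $(u,d)$ and $\bar e$ dyons carry electric isospin. Sec.~(\ref{obstruct}) shows that some electric isospin is unavoidable, so a model in which it is confined must take this into account.

\noindent (iv) As in ref.~\cite{L}, colour charge refers to the weight $Q$ in the convention $|\theta|\le\pi$. Only the colour rotations commuting with $M$ act globally around a monopole~\cite{global}. We do not derive three generations from this charge.

\noindent (v) The ratios $k_n/n$ are unequal, so no common duality rotation makes the family purely electric. There is thus no conflict with ref.~\cite{VS}.

\noindent (vi) The chirality pattern of ref.~\cite{L} was read from a set of states that are not all minima. We do not recover it, and the origin of chirality remains open.

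\section{Conclusion}
\label{conc}

We have found the dyons of least electric mass on the five monopoles of the dual standard model, with no restriction on their electric charge. They form a fermionic family in exactly the two windows (\ref{W1}) and (\ref{W2}). No such family exists at equal couplings, or when electric isospin is excluded.

In the first window a single theta angle makes all five states colour charged fermions, including the one on the ordinary positron monopole. Each needs at most two scalar quanta, and the Coulomb interaction of those quanta favours spin one-half. Within the electric mass criterion, this realises the dualisation that Lepora proposed and determines all the parameters for which it occurs.

\end{document}
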